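\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Sp}{\mathrm{Sp}}
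\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\title{Stable principal bundles with non-zero flux on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a principal bundle with compact simple structure group on a K3 surface with a generic Ricci-flat metric, and assume that $P$ does not lift to the simply connected group. We determine when $P$ carries an anti-self-dual connection with full holonomy. The answer is complete for all classical groups. It leaves undecided one value of the instanton number for $E_6$ and one for $E_7$. The connections are obtained by deforming reducible ones along regular zeros of a moment map.
\end{abstract}

\maketitle

\section{Introduction}

This paper extends to other simple groups the theorem of Mukai and Yoshioka on the existence of stable vector bundles on K3 surfaces.

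\begin{theorem}[=Theorem~\ref{thm.main}]\label{thm.intro}
Let $X$ be a K3 surface with a generic hyperk\"ahler metric, $G$ a compact simple group of adjoint type, and $P$ a principal $G$-bundle on $X$ with flux $w\ne0$ and charge $k$. Assume that $(G,k)$ is neither $(E_6,20/3)$ nor $(E_7,15/2)$. Then $P$ carries an irreducible instanton if and only if the condition in Table~\ref{tab.main} holds.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
$G$ & flux & condition\\ \hline
$\PU(n)$ & $m=n$ & $k\ge n-1/n$\\
 & $m<n$, $t=-1$ & $k\ge n+n/m^2$\\
 & $m<n$, $t\ne-1$ & $k>n$, or $k=n=m^2/\gcd(m,t)$\\
 & \multicolumn{2}{l}{and in addition $k>n+1$ if $m=2<n$}\\ \hline
$\PSp(n)$, $n\ge2$ & $t=0$ & $k\ge 2n+1$\\
 & $t=1$ & $k\ge 5n/2$\\ \hline
$\PSO(N)$, $N\ge7$ & $w_V=0$ & $k\ge N$\\ \hline
$\PSO(2n)$, $n\ge4$ & $w_V\ne0$, $t=0$ & $k\ge n+1$\\
 & $w_V\ne0$, $t=1$ & $k\ge 5n/4$\\
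 & \multicolumn{2}{l}{and in addition $k\ge8$ if $w_{S^+}=0$ or $w_{S^-}=0$}\\ \hline
$E_6$ & & $k\ge7$\\
$E_7$ & & $k\ge8$
\end{tabular}
\medskip
\caption{Existence of irreducible instantons with non-zero flux.}\label{tab.main}
\end{table}

Here a metric is \emph{generic} if no non-zero integral class is anti-self-dual. An example is the Ricci-flat metric in the ample class of a K3 surface of Picard rank one. An \emph{instanton} is an anti-self-dual connection, and it is \emph{irreducible} if its holonomy group is $G$. The \emph{flux} $w\in H^2(X,\pi_1(G))$ is the obstruction to lifting $P$ to the universal cover $\widetilde G$. The \emph{charge} $k\in\Q$ is the instanton number, normalized to be $c_2$ for $\SU(n)$.

Every irreducible representation $R$ of $\widetilde G$ sends $w$ to a class $w_R\in H^2(X,\Q/\Z)$. In the table, $V$ is the standard representation and $S^\pm$ are the half-spin representations. We denote by $m$ the order of $w_V$ and, writing $w_V=\xi/m$ with $\xi$ integral, we put $t=\xi^2/2\in\Z/m$. The groups $G_2,F_4,E_8$ have no flux, and bundles with $w=0$ are not considered in this paper.

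By the Hitchin--Kobayashi correspondence, an irreducible instanton is a holomorphic $G_\C$-bundle whose associated vector bundles are slope stable for all irreducible representations of $G$. Thus Theorem~\ref{thm.intro} concerns the basic problem of finding the topological types of stable bundles on a surface. For vector bundles this was solved by Dr\'ezet and Le Potier \cite{DLP} on the projective plane, and by Mukai, Kuleshov and Yoshioka \cite{Muk,Kul,Yos99,Yos01} on K3 surfaces. In both cases rigid bundles govern the answer. The first three lines of Table~\ref{tab.main} are Yoshioka's conditions.

For general structure groups, Atiyah, Hitchin and Singer \cite{AHS} found the exact range of charges on the four-sphere, where there is no flux. On other four-manifolds and on projective surfaces, the theorems of Taubes \cite{Tau} and Balaji \cite{Bal} give existence for large charge. Friedman, Morgan and Witten \cite{FMW} construct principal bundles on elliptic surfaces. Bundles with flux on K3 surfaces appear in the study of S-duality \cite{VW} and, for the group $\Spin(32)/\Z_2$, as string compactifications without vector structure \cite{BLPSSW}. For the latter bundles our bound is $k\ge17$ if $t=0$ and $k\ge20$ if $t=1$. We know of no earlier sharp bounds for bundles with flux outside type~$A$.

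Our method is to start with a reducible instanton and enlarge its holonomy by a deformation. This idea goes back to \cite{AHS}, and it is familiar in physics as the Higgs mechanism, see e.g.\ \cite{BIKMSV}. On a K3 surface the obstruction space is dual to the infinitesimal automorphisms, and the invariance of the duality pairing makes the quadratic obstruction a moment map. This mechanism appears in the work of Arms, Marsden and Moncrief \cite{AMM} and, for polystable sheaves on K3 surfaces, in that of Bandiera, Manetti and Meazzini \cite{BMM}. We need a version of it that also controls the holonomy.

The paper is organized as follows. Section~\ref{sec.review} collects the facts that we use and shows that the problem does not depend on the generic metric. In Section~\ref{sec.admissible} we derive Table~\ref{tab.main} from a single necessary condition: every projective bundle associated with $P$ by an irreducible representation must satisfy Yoshioka's conditions. Section~\ref{sec.proof} proves the deformation result.

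\begin{theorem}[=Theorem~\ref{thm.deform}]
Let $A$ be an instanton on $P$ with holonomy $H$, and let $x$ be an infinitesimal deformation of $A$ with vanishing moment map and finite stabilizer. Then $P$ carries an instanton whose holonomy is a group $L\supset H$ with finite centralizer, such that $x$ takes values in the Lie algebra of $L$.
\end{theorem}

In Section~\ref{sec.existence} we show that the necessary condition is sufficient. Induction on the group covers all but three cases, of types $D_4$, $D_8$ and $E_6$. For these we pass to a non-generic metric and start from a vector bundle with isotropic Mukai vector. We have not been able to decide the two pairs excluded in Theorem~\ref{thm.intro}.

\section{Review of instantons and stable bundles on K3 surfaces}\label{sec.review}

We write $\Lambda=H^2(X,\Z)\cong U^{3}\oplus E_8(-1)^2$, and $e_i,f_i$ for the standard bases of the three copies of $U$. We shall use Eichler's criterion: in an even unimodular lattice containing $U^2$, two primitive vectors with the same square are related by an isometry. For this and for the Torelli theorem we refer to \cite{Huy}.

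Let $G$ be compact, simple and adjoint, with dual Coxeter number $h^\vee$. Normalize the invariant form so that long roots have square $2$. The group $Z=\pi_1(G)$ is the centre of $\widetilde G$, and it is the quotient of the coweight lattice by the coroot lattice. A $G$-bundle $P$ is classified by its flux $w\in\Lambda\otimes Z$ and its charge $k=c_2(\ad P\otimes\C)/2h^\vee$. For fixed $w$, the possible charges form a coset of $\Z$. A bundle induced from the maximal torus, with class $\sum\xi_i\otimes\lambda_i$ for coweights $\lambda_i$, has flux $\sum\xi_i\otimes[\lambda_i]$ and charge
\begin{equation}\label{eq.torus}
k=-\frac12\sum_{i,j}(\xi_i\cdot\xi_j)(\lambda_i,\lambda_j).
\end{equation}

We shall often induce bundles along a homomorphism $\prod\widetilde H_i\to\widetilde G$, where the $\widetilde H_i$ are simple, simply connected and of Dynkin index one in $\widetilde G$. Let $Z'$ be the preimage of $Z$. A collection of bundles for the adjoint groups $H_i$, with total flux in $\Lambda\otimes Z'$, induces a $G$-bundle. Its flux is the image of the total flux in $\Lambda\otimes Z$, and its charge is the sum of the charges.

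Fix a hyperk\"ahler metric and one of its complex structures, and let $A$ be an instanton on $P$. By its holonomy $H$ we mean the closure of its holonomy group, which is connected because $X$ is simply connected. The stabilizer of $A$ in the gauge group is the centralizer $K$ of $H$. If $K$ is finite, then $H$ is semisimple.

For a complex representation $R$ of $H$, let $E_R$ be the associated holomorphic bundle and put
\[\Delta(R)=-\operatorname{ch}_2(E_R)/\dim R.\]
The Chern--Weil formula defines $\Delta(R)$ also for representations of a finite cover of $H$. Suppose that $H$ is semisimple, with simple factors $H_i$ of charges $k_i$, and that $R$ is irreducible of highest weight $\sum\lambda_i$. Then
\begin{equation}\label{eq.casimir}
\Delta(R)=\sum_i\frac{k_i}{\dim H_i}(\lambda_i,\lambda_i+2\rho_i),
\end{equation}
where $\rho_i$ is half the sum of the positive roots of $H_i$. For a simple group this formula depends only on the bundle. It gives $\Delta(\fg_\C)=2h^\vee k/\dim G$ and
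\begin{align*}
\SU(n):&\quad \Delta(\ext^jV)=\frac{j(n-j)}{n(n-1)}\,k,\\
\Sp(n):&\quad \Delta(V)=\frac{k}{2n},\qquad \Delta(\ext^2_0V)=\frac{2k}{2n+1},\\
\Spin(N):&\quad \Delta(V)=\frac{2k}{N},\qquad \Delta(S^\pm)=\frac k4\quad(N\text{ even}).
\end{align*}

Holomorphic sections of $E_R$ are parallel, so $H^0(E_R)=R^H$. If $R$ is a non-trivial irreducible representation of $H$, then Serre duality and Riemann--Roch give
\begin{equation}\label{eq.index}
h^1(E_R)=\dim R\cdot(\Delta(R)-2).
\end{equation}

Let $H^i_A$ be the harmonic spaces of the deformation complex
\[\Omega^0(\ad P)\to\Omega^1(\ad P)\to\Omega^+(\ad P).\]
The self-dual forms are trivialized by the three parallel K\"ahler forms, so the Weitzenb\"ock formula gives $H^2_A=\fk\otimes\R^3$, where $\fk=H^0_A$ is the Lie algebra of $K$. The three complex structures act on $H^1_A$, and taking the $(0,1)$-part identifies $H^1_A$ with $H^1(E_{\fg_\C})$; see \cite[\S6.4]{DK}. In particular, an instanton with finite stabilizer is unobstructed. Near it, the moduli space has complex dimension $2h^\vee k-2\dim G$.

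\begin{proposition}\label{prop.generic}
Suppose that the $G$-bundle of type $(w,k)$ carries an irreducible instanton for some hyperk\"ahler metric. Then so does the bundle of type $(\varphi(w),k)$, for every $\varphi\in O(\Lambda)$ and every generic metric. The same holds for instantons with finite stabilizer.
\end{proposition}

\begin{proof}
The K\"ahler forms of a metric span a positive $3$-plane $W\subset\Lambda_\R$. By the Torelli theorem, every positive $3$-plane orthogonal to no $(-2)$-class arises from a marked hyperk\"ahler K3 surface. That surface is unique up to scale and the sign of the marking. The sign is harmless, since $-1\colon Z\to Z$ is induced by an automorphism of $G$. Hence existence is a property of the triple $(W,w,k)$, and it is invariant under $O(\Lambda)$.

Since $H^2_A=0$, the given instanton persists for nearby metrics, and so it exists for some generic $W$. It remains to compare two generic planes $W,W'$.

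Assume first that both contain a $2$-plane $\Pi$ with $\Pi^\perp\cap\Lambda=0$. The K3 surface with period $\Pi$ has trivial Picard group, and $W,W'$ correspond to two K\"ahler classes on it. All coherent sheaves have degree zero, so polystability does not depend on the K\"ahler class. A holomorphic $G_\C$-bundle with polystable adjoint bundle has a Hermite--Einstein connection \cite{UY,AB}. Thus an instanton for $W$, with holonomy $H$, gives an instanton for $W'$, with holonomy $H'$, on the same holomorphic bundle. For every representation $R$ of $G$ we have
\[\dim R^H=h^0(E_R)=\dim R^{H'}.\]
These numbers detect both irreducibility and finiteness of the stabilizer.

In general, call a vector $u\in\Lambda_\R$ generic if $u^\perp\cap\Lambda=0$. Such vectors are dense in $\Lambda_\R$, in $W$ and in $W'$. Choose bases of $W$ and $W'$ made of generic vectors. After a change of sign, they can be joined by a path of triples spanning positive $3$-planes. Approximate the path by a fine sequence of triples of generic vectors, and pass from each triple to the next by changing one vector at a time. The first case applies to each step.
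\end{proof}

Recall that the Mukai vector $v=(n,c,s)$ of a sheaf has square $v^2=c^2-2ns$, and that $v^2\ge-2$ if the sheaf is $\mu$-stable.

\begin{theorem}[{\cite{Muk,Kul,Yos99,Yos01}, see also \cite[\S2]{CNY}}]\label{thm.yoshioka}
Let $(X,h)$ be a polarized K3 surface and $v=(n,c,s)$, with $n>0$, $c\in\Pic X$ and $s\in\Z$.
\begin{enumerate}
\item If $v$ is primitive and $v^2\ge-2$, then there is a $\mu_h$-semistable torsion free sheaf with Mukai vector $v$.
\item Assume that $\Pic X=\Z h$ and $v=(lm,lh,s)$ with $m\ge2$. Then there is a $\mu$-stable vector bundle with Mukai vector $v$ exactly in the following cases:
\begin{itemize}
\item $l=1$ and $v^2\ge-2$;
\item $l\ge2$, $m$ divides $h^2/2+1$, and $v^2\ge2l^2$;
\item $l\ge2$, $m$ does not divide $h^2/2+1$, and either $v^2>0$ or $v$ is primitive and isotropic.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor.yoshioka}
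For a generic metric, a $\PU(n)$-bundle with $w\ne0$ carries an instanton with finite stabilizer if and only if it satisfies the relevant one of the first three lines of Table~\ref{tab.main}.
\end{corollary}

\begin{proof}
Write $w_V=h/m$ with $h$ primitive. By Eichler's criterion we may assume $h=e_1+\tau f_1$, and after adding a multiple of $mf_1$ we have $h^2>0$. By Proposition~\ref{prop.generic} we may work on a K3 surface with $\Pic X=\Z h$ and K\"ahler class $h$.

Put $l=n/m$. The instantons with finite stabilizer are the projectivizations of the $\mu$-stable bundles with Mukai vector $v=(n,lh,s)$, where $v^2=2n(k-n)$. If $v^2=0$, then $s=l\tau/m$, and $v$ is primitive exactly when $l=m/\gcd(m,\tau)$. Now apply Theorem~\ref{thm.yoshioka}(2).
\end{proof}

\section{Admissible bundles and reducible instantons}\label{sec.admissible}

An irreducible representation $R$ of $\widetilde G$ associates with $P$ a $\PU(\dim R)$-bundle, of flux $w_R$ and charge $\dim R\cdot\Delta(R)$.

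\begin{definition}
The bundle $P$ is \emph{admissible} if, for every non-trivial irreducible representation $R$ of $\widetilde G$:
\begin{enumerate}
\item $\Delta(R)\ge2$ when $w_R=0$;
\item the associated $\PU(\dim R)$-bundle satisfies the condition of Corollary~\ref{cor.yoshioka} when $w_R\ne0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop.necessary}
A bundle that carries an irreducible instanton is admissible. If $P$ is admissible and $w\ne0$, then either the condition in Table~\ref{tab.main} holds, or $(G,k)$ is $(E_6,20/3)$ or $(E_7,15/2)$.
\end{proposition}

\begin{proof}
For an irreducible instanton, (1) follows from \eqref{eq.index}. The induced $\PU(\dim R)$-instanton has finite stabilizer by Schur's lemma. So (2) follows from Proposition~\ref{prop.generic} and Corollary~\ref{cor.yoshioka}.

Now let $P$ be admissible. For $\PU(n)$, the first three lines come from $R=V$. If $m=2<n$, then $\ext^2V$ has zero flux, and so $k\ge n(n-1)/(n-2)>n+1$.

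For $\PSp(n)$, the representation $\ext^2_0V$ gives $k\ge2n+1$. For $\PSO(N)$ with $w_V=0$, the representation $V$ gives $k\ge N$. A half-spin representation with zero flux gives $k\ge8$.

For $\PSp(n)$ and $\PSO(2n)$ with $w_V\ne0$ and $t=1$, condition (2) for $V$ reads $\Delta(V)\ge5/4$. This means $k\ge5n/2$ and $k\ge5n/4$ respectively.

For $\PSO(2n)$ with $w_V\ne0$ and $t=0$, represent the flux by
\[\xi\otimes(\tfrac12,\ldots,\tfrac12)+\eta\otimes(1,0,\ldots,0).\]
Then $4$ divides $\xi^2$, and \eqref{eq.torus} gives $k\equiv-n\xi^2/8-\xi\cdot\eta/2$ modulo $\Z$. Hence $2k\in\Z$. The adjoint representation gives $k\ge n(2n-1)/(2n-2)>n+\frac12$, and therefore $k\ge n+1$.

For $E_6$ we have $3k\in\Z$, and the adjoint representation gives $k\ge78/12$. So $k\ge20/3$. For $E_7$ we have $2k\in\Z$ and $k\ge133/18$, so $k\ge15/2$.
\end{proof}

\begin{example}\label{ex.blocks}
A $\PU(2)$-instanton with finite stabilizer is irreducible. So for a generic metric and $w\ne0$, irreducible $\PU(2)$-instantons exist exactly for
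\[k=2,3,4,\ldots\quad(t=0),\qquad k=\tfrac32,\tfrac52,\tfrac72,\ldots\quad(t=1).\]
Their moduli space has dimension $4k-6$, which is positive unless $k=3/2$. By Goursat's lemma, a product of $s$ pairwise non-isomorphic irreducible $\PU(2)$-instantons has holonomy $\PU(2)^s$.
\end{example}

For an instanton $A$, let $\mu\colon H^1_A\to H^2_A$ send $y$ to the harmonic part of $\frac12[y\wedge y]^+$. If $\fl\subset\fg$ is an $H$-submodule, we say that a form \emph{takes values in} $\fl$ when it takes values in the corresponding parallel subbundle of $\ad P$. The next theorem holds for every hyperk\"ahler metric, generic or not.

\begin{theorem}\label{thm.deform}
Let $A$ be an instanton on $P$ with holonomy $H$ and stabilizer $K$. Let $x\in H^1_A$ satisfy $\mu(x)=0$ and have finite stabilizer in $K$. Then $P$ carries an instanton whose holonomy is a group $L\supset H$ with finite centralizer, such that $x$ takes values in the Lie algebra $\fl$ of $L$.
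\end{theorem}

\section{Proof of Theorem~\ref{thm.deform}}\label{sec.proof}

We first integrate $x$ to a curve of instantons, and then study the holonomy along this curve.

\begin{lemma}\label{lem.curve}
There are instantons $A_\varepsilon=A+\varepsilon x+O(\varepsilon^2)$ for all small $\varepsilon$, where the error is measured in the uniform norm.
\end{lemma}

\begin{proof}
The Kuranishi construction \cite[\S4.2]{DK} gives smooth maps
\[a(y)=y+O(|y|^2)\in\Omega^1(\ad P),\qquad \kappa(y)=\mu(y)+O(|y|^3)\in H^2_A,\]
defined near $0\in H^1_A$, such that $A+a(y)$ is an instanton whenever $\kappa(y)=0$. The map $(\varepsilon,y)\mapsto\varepsilon^{-2}\kappa(\varepsilon y)$ is smooth and equals $\mu(y)$ for $\varepsilon=0$. By the implicit function theorem, it suffices to show that $d\mu_x$ is surjective.

Let $I_j$ and $\omega_j$, for $j=1,2,3$, be the complex structures and their K\"ahler forms. The invariance of the inner product on $\fg$ gives, for $\alpha\in\fk$,
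\[\langle\mu(y),\alpha\otimes\omega_j\rangle=c\,\langle I_j[\alpha,y],y\rangle\]
with a constant $c\ne0$. That is, $\mu$ is the hyperk\"ahler moment map of $K$. The operators $I_j$ and $\ad\alpha$ are skew and commute. Hence an element $\sum\alpha_j\otimes\omega_j$ orthogonal to the image of $d\mu_x$ satisfies $\sum I_j[\alpha_j,x]=0$. The three summands are mutually orthogonal. For instance,
\[\langle I_1[\alpha_1,x],I_2[\alpha_2,x]\rangle=\pm\tfrac12\langle I_3[[\alpha_1,\alpha_2],x],x\rangle,\]
which vanishes because $\mu(x)=0$. So $[\alpha_j,x]=0$ for every $j$. Since $x$ has finite stabilizer, every $\alpha_j$ is zero.
\end{proof}

\begin{lemma}\label{lem.limit}
Let $R$ be a representation of $G$, and let $\varepsilon_i\to0$ with $\varepsilon_i\ne0$. Let $s_i$ be $A_{\varepsilon_i}$-parallel sections of $P\times_GR$ whose values at a base point converge. Then the $s_i$ converge uniformly to an $A$-parallel section $s$, and $x\cdot s=0$.
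\end{lemma}

\begin{proof}
The first assertion follows from the continuity of parallel transport. Since $d_A^*x=0$ and $s$ is parallel, we have $d_A^*(x\cdot s)=0$. On the other hand, $d_As_i=-\varepsilon_i\,x\cdot s_i+O(\varepsilon_i^2)$. Therefore
\[0=\langle d_As_i,x\cdot s\rangle=-\varepsilon_i\big(\|x\cdot s\|^2+o(1)\big).\qedhere\]
\end{proof}

Apply Lemma~\ref{lem.limit} to sections of $\ad P$ of unit length. Since no non-zero element of $\fk$ commutes with $x$, the instanton $A_\varepsilon$ has finite stabilizer for all small $\varepsilon\ne0$. Its holonomy is therefore connected and semisimple.

A compact Lie group has only finitely many conjugacy classes of such subgroups. So along a sequence $\varepsilon_i\to0$ the holonomy groups have the form $\gamma_iL\gamma_i^{-1}$, with $L$ fixed and $\gamma_i\to1$. The holonomy of $A$ along a loop is the limit of the holonomies of the $A_{\varepsilon_i}$, and hence $H\subset L$.

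Choose a representation $R$ of $G$ and a vector $r\in R$ whose stabilizer is $L$. The vector $\gamma_ir$ extends to an $A_{\varepsilon_i}$-parallel section. By Lemma~\ref{lem.limit}, $x$ annihilates the $A$-parallel section with value $r$. This says that $x$ takes values in $\fl$, and Theorem~\ref{thm.deform} follows.

\begin{corollary}\label{cor.deform}
Let $A$ be an instanton on $P$ with holonomy $H$ and stabilizer $K$. Suppose that $\fg_\C$ is generated by $\fh_\C$ and an $H$-submodule $\fm$, and that one of the following holds, where all the modules $R$ and $R_i$ are irreducible:
\begin{enumerate}
\item[(a)] $\fk=0$ and $\fm=\bigoplus R_i$, with the $R_i$ pairwise non-isomorphic and $\Delta(R_i)>2$;
\item[(b)] $\fk=\mathfrak u(1)$ and $\fm=R\oplus R^*$, where $R\not\cong R^*$, $\fk$ acts on the two summands with opposite non-zero weights, and $h^1(E_R)\ge2$;
\item[(c)] $\fk=\mathfrak{su}(2)$ and $\fm=R\otimes\C^2$, where $\fk$ acts on $\C^2$ in the standard way, and $h^1(E_R)\ge4$.
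\end{enumerate}
Then $P$ carries an irreducible instanton.
\end{corollary}

\begin{proof}
Identify $H^1_A$ with $H^1(E_{\fg_\C})$. Then $\mu$ consists of the real moment map of the $L^2$ Hermitian product and the complex moment map of the Serre duality pairing.

In case (a), take $x=\sum x_i$ with $0\ne x_i\in H^1(E_{R_i})$.

In case (b), take non-zero classes $y\in H^1(E_R)$ and $y'\in H^1(E_{R^*})$ with the same norm and with zero Serre pairing. Put $x=y+y'$.

In case (c), write $x=y_1\otimes u_1+y_2\otimes u_2$ for a unitary basis $u_1,u_2$ of $\C^2$. The complex moment map is the Gram matrix of $y_1,y_2$ for a symmetric bilinear form on $H^1(E_R)$. This form has an isotropic plane, because $h^1(E_R)\ge4$. Let $y_1,y_2$ be a unitary basis of that plane. Then the real moment map vanishes as well.

In each case $\mu(x)=0$ and $x$ has finite stabilizer. Moreover, any $H$-submodule of $\fg_\C$ in which $x$ takes values contains $\fm$. So the group $L$ of Theorem~\ref{thm.deform} is $G$.
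\end{proof}

\section{Irreducible instantons and their construction}\label{sec.existence}

In type $A$ we only have to pass from stability to full holonomy. The next lemma holds for every hyperk\"ahler metric.

\begin{lemma}\label{lem.typeA}
Let $P$ be a $\PU(n)$-bundle with $w\ne0$ that carries an instanton with finite stabilizer. If $m=2<n$, assume that $k>n+1$. Then $P$ carries an irreducible instanton.
\end{lemma}

\begin{proof}
Among the instantons with finite stabilizer, choose one whose holonomy $H$ has maximal dimension. Then $\fh$ is semisimple and acts irreducibly on $V=\C^n$, say with highest weight $\lambda=\sum\lambda_i$. All the $\lambda_i$ are non-zero. By Theorem~\ref{thm.deform} and maximality, every $x\in H^1_A$ takes values in $\fh$. By \eqref{eq.index}, every irreducible summand of $\fg_\C/\fh_\C$ then has $\Delta=2$.

Suppose that $\Delta(V)\ge1$. Let $R\subset V\otimes V^*$ be the summand of highest weight $\lambda+\lambda^*$. By \eqref{eq.casimir},
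\[\Delta(R)=2\Delta(V)+2\sum_i\frac{k_i}{\dim H_i}(\lambda_i,\lambda_i^*)>2.\]
Hence $R\subset\fh_\C$. It follows that $\fh$ is simple, with highest root $\lambda+\lambda^*$. The highest root is a fundamental weight except in types $A$ and $C$. So $\fh$ is $\mathfrak{su}(n)$, or $\mathfrak{sp}(n/2)$ with $n\ge4$, in its standard representation. In the second case $m=2$, and $\fg_\C/\fh_\C=\ext^2_0V$ has $\Delta=2k/(n+1)>2$, a contradiction.

Suppose now that $\Delta(V)<1$. Then $m=n$, by Proposition~\ref{prop.generic} and Corollary~\ref{cor.yoshioka}. Write $V=\bigotimes V_i$ according to the simple factors of $\fh$. Each $V_i$ gives a $\PU(\dim V_i)$-instanton with finite stabilizer. Its moduli space has non-negative dimension, which means
\[\Delta(V_i)\ge1-(\dim V_i)^{-2}\ge3/4.\]
Since $\Delta(V)=\sum\Delta(V_i)$, the algebra $\fh$ is simple. As the flux has order $n$, the connected subgroup of $\SU(n)$ with Lie algebra $\fh$ contains the centre of $\SU(n)$. The centre of a simple group of rank $r$ has order at most $r+1$. So $\fh$ has rank $n-1$, and therefore equals $\mathfrak{su}(n)$.
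\end{proof}

Next we treat the three cases that the inductive constructions below do not reach. In each of them the charge is the rank of $G$ plus one.

\begin{proposition}\label{prop.sporadic}
For a generic metric, the following bundles with $w\ne0$ carry irreducible instantons:
\begin{enumerate}
\item $G=\PSO(8)$ and $k=5$, where $w_V,w_{S^+},w_{S^-}$ are all non-zero and of the form $\xi/2$ with $\xi^2\in4\Z$;
\item $G=\PSO(16)$ and $k=9$, where $t=0$ and one half-spin representation has zero flux;
\item $G=E_6$ and $k=7$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first check that in each case the fluxes form a single orbit under $O(\Lambda)$ and the automorphisms of $G$. Let $p$ be a prime. By Eichler's criterion, a non-zero class $\xi\in\Lambda/p$ with $\xi^2/2\equiv0\pmod p$ is equivalent to $e_1$. This settles (2). It also settles (3), since there \eqref{eq.torus} gives $k\equiv-2\xi^2/3$ modulo $\Z$.

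In (1) the three classes span a totally isotropic plane in $\Lambda/2$. Move one of them to $e_1$. The plane is then spanned by $e_1$ and an isotropic class orthogonal to $e_1,f_1$, and we move this class to $e_2$. Finally, triality permutes the three non-zero elements of the plane. By Proposition~\ref{prop.generic}, it is therefore enough to treat one flux and one metric in each case.

Let $r=4,8,6$ be the rank of $G$. Choose a K3 surface whose Picard lattice is the orthogonal sum $\Z h\oplus\Z\delta$, and define classes $a,b,z$ and a Mukai vector $v$, as follows:
\[
\begin{array}{c|cc|ccc|c}
 & h^2&\delta^2&a&b&z&v\\ \hline
(1)&4&-8&2h+\delta&-h&\delta/2&(4,a,1)\\
(2)&4&-16&-3\delta&\delta&\delta/4&(8,a,-9)\\
(3)&6&-4&2h+3\delta&-h-\delta&\delta/2&(6,a,-1)
\end{array}
\]
No $(-2)$-class of $\Pic X$ is orthogonal to $h$, so we may assume that $h$ is ample. We use the Ricci-flat metric in the class $h$, for which $\delta$ is anti-self-dual. In each case $v$ is primitive and isotropic, and $a/r$ has order $r$ in $\Lambda\otimes\Q/\Z$.

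By Theorem~\ref{thm.yoshioka}(1) there is a $\mu_h$-semistable sheaf $E$ with Mukai vector $v$. We claim that it is $\mu_h$-stable. Otherwise it has a filtration whose quotients are torsion free and $\mu_h$-stable of the same slope, with Mukai vectors $v_i=(r_i,c_i,s_i)$ and $0<r_i<r$. Then
\begin{equation}\label{eq.wall}
0=\frac{v^2}{r}=\sum_i\left(\frac{v_i^2}{r_i}-r_i\Big(\frac{c_i}{r_i}-\frac ar\Big)^2\right).
\end{equation}
Each $c_i/r_i-a/r$ is a non-zero multiple of $\delta$. So the $i$-th summand is positive whenever $v_i^2\ge0$, and we only have to examine the possibility $v_i^2=-2$.
\begin{itemize}
\item In case (1), equality of slopes forces $r_i=2$. Then $4$ divides $v_i^2$, so $v_i^2\ne-2$.
\item In case (3), it forces $r_i=3$ and $c_i=h+j\delta$. Then $v_i^2\equiv2j^2\not\equiv-2$ modulo $3$.
\item In case (2) we have $c_i=j\delta$. If $v_i^2=-2$, then $r_i$ divides $8j^2-1$, so $r_i$ is $1$ or $7$. Then $8j+3r_i\equiv\pm3$ modulo $8$. The summand equals $\big(-2+(8j+3r_i)^2/4\big)/r_i$, which is positive.
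\end{itemize}
All summands in \eqref{eq.wall} are thus positive, and this contradiction proves the claim.

The sheaf $E$ is also locally free. Otherwise its double dual would be $\mu_h$-stable with Mukai square at most $-2r$. By Lemma~\ref{lem.typeA}, the $\PU(r)$-bundle of flux $a/r$ and charge $r$ carries an irreducible instanton.

Number the simple roots as in Bourbaki, and delete $\alpha_r$ in type $D_r$ and $\alpha_2$ in type $E_6$. Let $H\subset G$ be the corresponding Levi subgroup, so that $\fh=\mathfrak{su}(r)\oplus\mathfrak u(1)$. Let $\varpi$ be the fundamental coweight of the deleted node, and $\varpi_1$ that of $\alpha_1$. In the three cases
\[(\varpi,\varpi)=1,\,2,\,2,\qquad(\varpi_1,\varpi)=\tfrac12,\,\tfrac12,\,1.\]

Consider the $H$-bundle induced from the torus bundle of class $a\otimes\varpi_1+b\otimes\varpi$. Its $\PU(r)$-bundle has flux $a/r$, and the component of the class along the centre of $\fh$ is $z\otimes\varpi$. Modify the $H$-bundle over a $4$-ball so that the $\PU(r)$-bundle has charge $r$. Equip it with the irreducible $\PU(r)$-instanton found above, together with the abelian connection with harmonic curvature. Since $z$ is non-zero and anti-self-dual, we obtain an instanton with holonomy $H$. The charge of the induced $G$-bundle is
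\[r-\tfrac12z^2(\varpi,\varpi)=r+1.\]

Its flux is the required one. In type $D_r$ the classes $w_V,w_{S^+},w_{S^-}$ are
\[\frac b2,\qquad\frac a2+\frac r4b,\qquad\frac a2+\frac{r-2}4b.\]
Modulo $\Lambda$ these are $h/2,\delta/2,(h+\delta)/2$ in case (1), and $\delta/2,\delta/2,0$ in case (2). In case (3) the flux is $a$ modulo $3$, which is non-zero.

Here $\fk=\mathfrak u(1)$. The part $R$ of $\fg_\C$ of $\varpi$-degree one is $\ext^2\C^4$, $\ext^2\C^8$ or $\ext^3\C^6$, and $\fg_\C$ is generated by $\fh_\C$, $R$ and $R^*$. The abelian part contributes $-z^2/2$ to $\Delta(R)$. So in the three cases
\[\Delta(R)=\tfrac43+1,\quad\tfrac{12}7+\tfrac12,\quad\tfrac95+\tfrac12,\]
and \eqref{eq.index} gives $h^1(E_R)=2,6,6$. Corollary~\ref{cor.deform}(b) applies.
\end{proof}

From now on the metric is generic.

\begin{proposition}\label{prop.CB}
The conditions of Table~\ref{tab.main} are sufficient for $\PSp(n)$, and for $\PSO(N)$ with $w_V=0$.
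\end{proposition}

\begin{proof}
For $\PSp(n)$ use the subgroup $\Sp(1)^n$, giving each factor the flux $w_V$. Put $k_2=\cdots=k_n=2$ if $t=0$, and $k_2=\cdots=k_n=5/2$ if $t=1$. The remaining charge $k_1$ is at least $3$, respectively $5/2$. By Example~\ref{ex.blocks} there are pairwise non-isomorphic irreducible instantons with these charges. The induced instanton has finite stabilizer. The modules $V_1\otimes V_j$, for $j\ge2$, have $\Delta=(k_1+k_j)/2>2$, and together with $\fh_\C$ they generate $\fg_\C$. Apply Corollary~\ref{cor.deform}(a).

A $\PSO(N)$-bundle with $w\ne0$ and $w_V=0$ comes from an $\SO(N)$-bundle with non-zero second Stiefel--Whitney class, and its charge is an integer. We prove existence for $k\ge N$ by induction on $N\ge5$. The case of $\SO(5)=\PSp(2)$ has just been treated. For $N\ge6$, start from an irreducible $\SO(N-1)$-instanton with the same Stiefel--Whitney class and charge. The induced instanton has finite stabilizer, and $\fg_\C/\fh_\C=\C^{N-1}$ has $\Delta=2k/(N-1)>2$. Apply Corollary~\ref{cor.deform}(a) again.
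\end{proof}

\begin{proposition}\label{prop.D}
The conditions of Table~\ref{tab.main} are sufficient for $\PSO(2n)$ with $w_V\ne0$.
\end{proposition}

\begin{proof}
Consider the condition
\begin{equation}\label{eq.star}
k\ge n+1\ \text{ if }t=0,\qquad k\ge5n/4\ \text{ if }t=1.
\end{equation}
We first show that existence under \eqref{eq.star} passes from $n\ge3$ to $n+2$. Use the homomorphism
\[\Spin(2n)\times\SU(2)\times\SU(2)\to\Spin(2n+4).\]
The vector and half-spin representations restrict to
\[V\oplus(V_1\otimes\C^2),\qquad(S^\pm\otimes V_1)\oplus(S^\mp\otimes\C^2).\]
On the first factor take an irreducible instanton whose charge $k$ satisfies \eqref{eq.star}. On the second take an irreducible instanton of flux $w_V$ and charge $k_1$, where $k_1=2$ if $t=0$ and $k_1=5/2$ if $t=1$. On the third take the trivial connection.

The induced bundle has charge $k+k_1$. It has the same class $w_V$, and its two half-spin fluxes are the original ones, interchanged. We have $\fk=\mathfrak{su}(2)$, and $\fg_\C$ is generated by $R\otimes\C^2$ with $R=V\otimes V_1$. By \eqref{eq.index}, $h^1(E_R)$ equals $4(k-n)$ if $t=0$ and $4k-3n$ if $t=1$. Both numbers are at least $4$, so Corollary~\ref{cor.deform}(c) applies. The bound in \eqref{eq.star} increases by exactly $k_1$ when $n$ increases by $2$. This proves the inductive step, and we are left with the initial cases.

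Suppose that $n$ is odd. We start from $\PSO(6)=\PU(4)$, where $w_V\ne0$ means that the flux has order $4$. By Corollary~\ref{cor.yoshioka} and Lemma~\ref{lem.typeA}, irreducible instantons exist for all $k\ge15/4$. This covers \eqref{eq.star} for $n=3$.

Suppose that $n$ is even and that both half-spin fluxes are non-zero. We start from $n=4$, where \eqref{eq.star} reads $k\ge5$. Under $\SU(2)^4\to\Spin(8)$, the three eight-dimensional representations restrict to
\[(V_i\otimes V_j)\oplus(V_l\otimes\C^2),\qquad\{i,j,l\}=\{1,2,3\}.\]
Give the first three factors irreducible instantons with the distinct fluxes $w_V$, $w_{S^+}$, $w_{S^-}$, and give the fourth the trivial connection. Then $\fk=\mathfrak{su}(2)$, and $R=V_1\otimes V_2\otimes V_3$ has $h^1(E_R)=4(k-4)$. So Corollary~\ref{cor.deform}(c) applies whenever $k\ge5$.

By Example~\ref{ex.blocks}, the least total charge available in this way is $9/2$, $5$, $11/2$ or $6$, according as three, two, one or none of the fluxes have $t=1$. The charge can be increased by any positive integer. The only missing case is Proposition~\ref{prop.sporadic}(1).

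Suppose finally that $n$ is even and that one half-spin flux vanishes. For $n=4$, triality reduces the statement to Proposition~\ref{prop.CB}. For $n\ge8$, the bound $k\ge8$ follows from \eqref{eq.star}. So it suffices to treat $n=6$ and $n=8$. In view of Proposition~\ref{prop.sporadic}(2), we may assume that either $n=6$ and $k\ge8$, or $n=8$ and $k\ge10$.

Use $\SU(n)\subset\Spin(2n)$. The element $-1\in\SU(n)$ acts by $-1$ on $V$ and trivially on one half-spin representation. So, up to an outer automorphism, our bundle is induced from the $\PU(n)$-bundle with flux $w_V$, of order $2$, and charge $k$. The latter carries an irreducible instanton, by Corollary~\ref{cor.yoshioka} and Lemma~\ref{lem.typeA}. Now $\fk=\mathfrak u(1)$, and $R=\ext^2\C^n$ has
\[h^1(E_R)=(n-2)k-n(n-1)\ge2.\]
Corollary~\ref{cor.deform}(b) completes the proof.
\end{proof}

\begin{proposition}\label{prop.E}
The conditions of Table~\ref{tab.main} are sufficient for $E_6$ and $E_7$.
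\end{proposition}

\begin{proof}
For $E_6$, the charge $7$ is Proposition~\ref{prop.sporadic}(3), so let $k\ge22/3$. We have
\[\mathfrak e_6=\mathfrak{sl}_6\oplus\mathfrak{sl}_2\oplus(\ext^3\C^6\otimes\C^2),\]
and $Z$ is the subgroup of order $3$ of the centre of $\SU(6)$. So our bundle is induced from a $\PU(6)$-bundle with $m=3$ and charge $k$. Since $k>6+6/9$, this bundle carries an irreducible instanton, by Corollary~\ref{cor.yoshioka} and Lemma~\ref{lem.typeA}. For $R=\ext^3\C^6$ we get $h^1(E_R)=6k-40\ge4$, and Corollary~\ref{cor.deform}(c) applies.

For $E_7$ we have
\[\mathfrak e_7=\mathfrak{sl}_8\oplus\ext^4\C^8,\]
and the scalar $\sqrt{-1}\in\SU(8)$ maps to the generator of $Z$. Represent the flux by $\xi\in\Lambda$ modulo $2$. Replacing $\xi$ by $\xi+2\eta$ with $\xi\cdot\eta$ odd changes $\xi^2/2$ by $2$ modulo $4$. So we may assume that $\xi^2/2\equiv1$ or $2$ modulo $4$.

Our bundle is induced from the $\PU(8)$-bundle of flux $\xi/4$ and charge $k\ge8$. If $\xi^2/2\equiv1$, then $k\in\frac12+\Z$, and hence $k>8$. If $\xi^2/2\equiv2$, then $k=8$ is allowed, because $8=4^2/\gcd(4,2)$. In both cases Corollary~\ref{cor.yoshioka} and Lemma~\ref{lem.typeA} give an irreducible $\PU(8)$-instanton. The induced instanton has finite stabilizer, and $\Delta(\ext^4\C^8)=2k/7>2$. Apply Corollary~\ref{cor.deform}(a).
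\end{proof}

\begin{theorem}\label{thm.main}
Let $X$ be a K3 surface with a generic hyperk\"ahler metric, $G$ a compact simple adjoint group, and $P$ a $G$-bundle with flux $w\ne0$ and charge $k$. Assume that $(G,k)$ is neither $(E_6,20/3)$ nor $(E_7,15/2)$. Then the following are equivalent:
\begin{enumerate}
\item $P$ carries an irreducible instanton;
\item $P$ is admissible;
\item the condition in Table~\ref{tab.main} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop.necessary} gives $(1)\Rightarrow(2)\Rightarrow(3)$. In type $A$, the implication $(3)\Rightarrow(1)$ follows from Corollary~\ref{cor.yoshioka} and Lemma~\ref{lem.typeA}. In the other types it follows from Propositions~\ref{prop.CB}, \ref{prop.D} and~\ref{prop.E}.
\end{proof}

In each of the two excluded cases, the irreducible instantons would form a moduli space of complex dimension $4$. A larger family of reducible instantons would not by itself rule them out. Indeed, for $E_6$ with $w\ne0$ and $k=7$, the instantons induced from $\PU(6)$ form a family of dimension $14$, yet irreducible ones exist and form a family of dimension $12$.

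\end{document}
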